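\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bT}{{}^bT}
\newcommand{\bdf}{{}^bdf}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Thom forms and log-symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cavalcanti and Klaasse gives a log-symplectic structure on the total space of a $b$-hyperfibration whose fiber components are all met by sections. We give a short, self-contained proof. The closed two-form needed along the fibers is written down globally, as an average of translates of Thom forms of the sections plus a small exact term. We do not construct a global almost-complex structure, and we do not analyse the topology of the singular fibers.
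\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Among the Poisson bivectors $\pi$ on a manifold $X^{2n}$, the log-symplectic ones are those whose Pfaffian $\bigwedge^n\pi$ has only transverse zeros. These zeros form a hypersurface, the singular locus, and $\pi$ is the inverse of a symplectic form on the associated $b$-tangent bundle \cite{GMP}. Constructions of symplectic forms can therefore often be carried over to this setting.

One such construction is due to Thurston \cite{Thurston}. On a surface bundle, he added to the pullback of the symplectic form of the base a small multiple of a closed form that is positive on the fibers. Gompf extended the method to Lefschetz fibrations \cite{GS} and then to hyperpencils \cite{Gompf}, whose singularities need not have any explicit local model. In log-symplectic geometry, Cavalcanti \cite{Cavalcanti} treated achiral Lefschetz fibrations. Cavalcanti and Klaasse then defined $b$-hyperfibrations and obtained the following result \cite[Theorem 5.4]{CK}, which we reprove as Theorem \ref{thm:main}.

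\begin{thm2}
Consider a $b$-hyperfibration $f\colon (X,Z_X)\to(Y,Z_Y,\omega_Y)$ of compact connected $b$-oriented $b$-manifolds. Suppose that $f$ has a finite set $S$ of sections such that every fiber component meets each member of $S$ non-negatively, and some member positively. Then $X$ carries a log-symplectic structure with singular locus $Z_X$.
\end{thm2}

\subsection*{The earlier proof}
The only proof known to us is that of \cite{CK}, which follows \cite{Gompf} and has three stages. First, the local almost-complex structures are glued to a global one, using a real-analytic retraction from operators without real eigenvalues onto complex structures. This stage is delicate: Gompf carries it out for compatible structures and records the tame case as an open question \cite[Remark 2.5(e)]{Gompf}. Second, a neighbourhood of each singular fiber is constructed, a basis of its second homology is found, and a closed form with prescribed periods is built on it. Third, these forms are patched together by Thurston's cohomological argument. The later Lie algebroid versions of the method \cite{CK2,Klaasse} also rest on a global almost-complex structure and on this patching.

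\subsection*{The present proof}
We omit all three stages. Nondegeneracy is a pointwise condition, so we keep finitely many local almost-complex structures and look for a closed form $\eta$ taming all of them on $\ker df$. It has two ingredients.
\begin{itemize}
\item Finiteness of the critical set in each fiber gives an \emph{exact} form $\beta$ that is positive at all critical points at once.
\item The Thom forms of the sections are non-negative on the fibers. By sliding them along the fibers and averaging, we get a non-negative closed form $\tau$ that is positive on any given compact set of regular points.
\end{itemize}
Then $\eta=\tau+\varepsilon\beta$ works. All forms involved are closed and globally defined from the start, so there are no cohomology classes to match.

Several ideas are borrowed. The shape $f^*\omega_Y+t\eta$ of the answer, the final estimate and the use of cut-off functions from the base come from \cite{Thurston,Gompf}. The splitting into complex lines in Lemma \ref{lem:linear} is Gompf's, and appears in \cite[Proposition 5.7]{CK}. Dominating an exact form near the singular points by closed forms supported near transversals is the device in Calabi's theorem on harmonic one-forms \cite{Calabi}. Sums of such forms are also familiar from the theory of taut foliations; see \cite{Sullivan} and \cite[Chapter 4]{Calegari}. What is new here is the use of this device for hyperfibrations, together with Proposition \ref{prop:exact}, which handles the whole critical set without a global almost-complex structure.

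Manifolds have no boundary and need not be orientable. Maps and forms are smooth, while complex structures on vector bundles are only assumed continuous.

\subsection*{Organization of the paper}
Section \ref{sec:bgeometry} collects the facts from $b$-geometry that we need. In Section \ref{sec:hyperfibrations} we recall $b$-hyperfibrations, state the theorem and define positivity. In Section \ref{sec:construction} we construct $\beta$ and $\tau$ and prove the theorem.

\section{Log-symplectic structures and \texorpdfstring{$b$}{b}-maps}
\label{sec:bgeometry}

In this section we fix terminology and check two known facts in coordinates.

A \emph{$b$-manifold} $(X,Z_X)$ is a manifold with a closed, possibly empty, hypersurface. The vector fields tangent to $Z_X$ are the sections of a vector bundle $\bT X$. Where $Z_X=\{x_1=0\}$, it has the frame $x_1\partial_1,\partial_2,\partial_3,\dots$. The natural map $\rho\colon\bT X\to TX$ is invertible off $Z_X$. A \emph{$b$-orientation} is an orientation of $\bT X$, and a \emph{$b$-form} is a section of $\bigwedge^\bullet(\bT X)^*$. A $b$-form is closed exactly when it is closed as an ordinary form on $X\setminus Z_X$. We regard ordinary forms on $X$ as $b$-forms through $\rho$. A closed nondegenerate $b$-two-form is called \emph{$b$-symplectic}.

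\begin{lem}[cf.\ {\cite[Proposition 20]{GMP}}]
\label{lem:inverse}
If $\omega$ is $b$-symplectic on $(X^{2n},Z_X)$, then $\pi=\rho(\omega^{-1})$ is a log-symplectic structure with singular locus $Z_X$.
\end{lem}

\begin{proof}
On the dense set $X\setminus Z_X$, the bivector $\pi$ is the inverse of a symplectic form, so $[\pi,\pi]=0$ everywhere. Near a point of $Z_X$, its Pfaffian is a nowhere vanishing multiple of $x_1\partial_1\wedge\partial_2\wedge\dots\wedge\partial_{2n}$.
\end{proof}

A \emph{$b$-map} $f\colon(X,Z_X)\to(Y,Z_Y)$ is a map transverse to $Z_Y$ with $Z_X=f^{-1}(Z_Y)$. Near a point of $Z_X$ we can take as first coordinate the pullback of a coordinate defining $Z_Y$. Then $f(x_1,x')=(x_1,u(x_1,x'))$, and the ordinary differential and its lift $\bdf\colon\bT X\to\bT Y$ have the matrices
\[
df=\begin{pmatrix}1&0\\ \partial_1u&\partial_{x'}u\end{pmatrix},
\qquad
\bdf=\begin{pmatrix}1&0\\ x_1\partial_1u&\partial_{x'}u\end{pmatrix}.
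\]
Both have kernel $\{0\}\oplus\ker\partial_{x'}u$, on which $\rho$ is the identity. Hence $\rho$ identifies $\ker\bdf_x$ with $\ker df_x$ for all $x\in X$ (cf.\ \cite[Proposition 2.14]{CK}), and $df$ and $\bdf$ have the same critical points. We write
\begin{itemize}
\item $K_x$ for this common kernel, viewed in $\bT_xX$ or in $T_xX$ as convenient;
\item $\Delta$ for the closed set of critical points, and $R=X\setminus\Delta$ for the set of regular points;
\item $F_y=f^{-1}(y)$ for the fiber over $y\in Y$.
\end{itemize}
Closed $b$-forms on $Y$ pull back under $\bdf$ to closed $b$-forms on $X$.

\section{\texorpdfstring{$b$}{b}-Hyperfibrations}
\label{sec:hyperfibrations}

In this section we state the theorem and set up the notion of positivity used in its proof.

Let $f\colon(X^{2n},Z_X)\to(Y^{2n-2},Z_Y)$ be a $b$-map of compact connected $b$-oriented $b$-manifolds, and let $\omega_Y$ be $b$-symplectic on $Y$. As in \cite{CK}, $b$-symplectic forms and complex structures on $b$-tangent bundles are understood to induce the given $b$-orientations. Over $R$, the spaces $K_x$ form a plane bundle $K$ tangent to the fibers. We orient it by the splitting $\bT X\cong K\oplus f^*\,\bT Y$, and call this the \emph{fiber orientation}.

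A two-form $\sigma$ on a vector space \emph{tames} a complex structure $J$ if $\sigma(v,Jv)>0$ for all $v\neq0$. Such a form is nondegenerate. It induces the same orientation as $J$, since the segment joining it to the fundamental form of a Hermitian metric consists of taming forms. A complex structure $J$ on $\bT X$ over an open set is \emph{$(\omega_Y,f)$-tame} if $f^*\omega_Y(v,Jv)>0$ whenever $\bdf(v)\neq0$.

Let $P$ be the closure of $\bigcup_{x\in R}K_x$ in $\bT X$, and put $P_x=P\cap\bT_xX$. By continuity $P_x\subset K_x$. The point $x$ is \emph{wrapped} if the linear span of $P_x$ has codimension at most two in $K_x$.

\begin{defn}[{\cite[Definition 5.2]{CK}}]
\label{defn:hyperfibration}
The map $f$ is a \emph{$b$-hyperfibration} if
\begin{itemize}
\item[i)] all critical points are wrapped;
\item[ii)] an $(\omega_Y,f)$-tame complex structure on $\bT X$ exists near every critical point;
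\item[iii)] $F_y\cap\Delta$ is finite for every $y\in Y$.
\end{itemize}
A \emph{fiber component} is the closure of a connected component of some $F_y\cap R$.
\end{defn}

\begin{thm}
\label{thm:main}
Let $f$ be a $b$-hyperfibration, and let $S$ be a finite set of sections of $f$ such that every fiber component meets each member of $S$ non-negatively, and some member positively. Then there is a closed form $\eta\in\Omega^2(X)$ such that $f^*\omega_Y+t\eta$ is $b$-symplectic for all sufficiently small $t>0$. In particular, $X$ carries a log-symplectic structure with singular locus $Z_X$.
\end{thm}

A section $s$ takes values in $R$, because $df\circ ds$ is the identity. So the hypothesis on $S$ implies the following, which is all that we use of it:
\begin{equation}
\label{eq:sections}
\text{every connected component of every $F_y\cap R$ contains $s(y)$ for some $s\in S$.}
\end{equation}

\subsection{Positive two-forms}
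An $(\omega_Y,f)$-tame structure also exists near each regular point: split $\bT X\cong K\oplus f^*\,\bT Y$, and use a positive quarter turn on $K$ and a structure tamed by $\omega_Y$ on the second summand. Hence we can cover $X$ by compact sets $A_1,\dots,A_m$ such that an $(\omega_Y,f)$-tame structure $J_i$ is defined on a neighbourhood of $A_i$. We fix these from now on.

\begin{lem}
\label{lem:orientation}
The $J_i$ defined at a point $x$ all preserve $K_x$ and induce the same orientation on it. If $x\in R$, this is the fiber orientation.
\end{lem}

\begin{proof}
If $v\in K_x$, then $f^*\omega_Y(J_iv,J_iJ_iv)=f^*\omega_Y(v,J_iv)=0$, so $J_iv\in K_x$. The form $f^*\omega_Y$ descends to $\bT_xX/K_x$ and tames the structure induced there by $J_i$. Thus $J_i$ orients this quotient as $f^*\omega_Y$ does, and it gives $\bT_xX$ the $b$-orientation. These two orientations determine that of $K_x$.
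\end{proof}

\begin{defn}
A two-form $\sigma$ is \emph{positive at $x$} if $\sigma(v,J_iv)>0$ for all nonzero $v\in K_x$ and all $i$ with $x\in A_i$. It is \emph{non-negative at $x$} if the weak inequalities hold.
\end{defn}

Both conditions depend only on $\sigma|_{K_x}$. At a regular point they simply prescribe the sign of $\sigma$ on the oriented plane $K_x$. Fix a metric on $\bT X$ and consider the compact spaces
\[
\Lambda=\{(i,v): v\in\bT X|_{A_i},\ |v|=1\},\qquad
\Lambda_0=\{(i,v)\in\Lambda:\bdf(v)=0\}.
\]
A $b$-two-form $\sigma$ defines the continuous function $\wh\sigma(i,v)=\sigma(v,J_iv)$ on $\Lambda$. The set where $\sigma$ fails to be positive is the image in $X$ of the compact set $\Lambda_0\cap\{\wh\sigma\leq0\}$. So \emph{the set where $\sigma$ is positive is open}. We will use the following observation three times.

\begin{lem}
\label{lem:dominate}
Let $a,b$ be continuous functions on a compact space, with $a\geq0$ everywhere and $b>0$ wherever $a=0$. Then $a+tb>0$ for all sufficiently small $t>0$.
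\end{lem}

\begin{proof}
Only the compact set $\{b\leq0\}$ matters. There $b$ is bounded, and $a$ is bounded below by a positive constant.
\end{proof}

\section{Construction of the log-symplectic structure}
\label{sec:construction}

In this section we treat the critical and the regular points separately, and then add the two resulting forms.

\subsection{The critical points}
We begin at a single point.

\begin{lem}
\label{lem:linear}
For each $x\in\Delta$ there is a two-form on $K_x$ that tames every $J_i$ with $x\in A_i$.
\end{lem}

\begin{proof}
Let $i$ range over the indices with $x\in A_i$. A nonzero $v\in P_x$ is a limit of nonzero vectors $v_k\in K_{x_k}$ with $x_k\in R$. For each large $k$, the bivectors $v_k\wedge J_iv_k$ are positive multiples of one another, by Lemma \ref{lem:orientation}. Their limits $v\wedge J_iv$ are nonzero, so the same holds for them. Hence $v$ and $J_iv$ span an oriented plane $\Pi_v\subset K_x$ that is independent of $i$, and is a complex line for every $J_i$.

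Take a maximal family of these planes whose sum $L$ is direct. Any $\Pi_v$ meets $L$ in a complex subspace, which is nonzero by maximality. So $P_x\subset L$, and since $x$ is wrapped, $K_x/L$ has dimension zero or two. The direct sum of positive area forms on the chosen planes tames every $J_i$ on $L$. Extend it arbitrarily to a two-form $\sigma$ on $K_x$. If $L=K_x$ we are done.

Otherwise, the $J_i$ induce a common orientation on $L$ and on $K_x$, and hence on the plane $K_x/L$. Let $\mu$ be the pullback to $K_x$ of a positive area form on this plane. Then $\mu(v,J_iv)\geq0$, with equality only for $v\in L$. By Lemma \ref{lem:dominate}, applied to the part of $\Lambda_0$ over $x$, the form $\mu+t\sigma$ has the required property for small $t>0$.
\end{proof}

\begin{prop}
\label{prop:exact}
There is an exact two-form $\beta$ on $X$ that is positive at every point of $\Delta$.
\end{prop}

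\begin{proof}
Fix $p\in\Delta$. Any two-form on $T_pX$ is the value at $p$ of an exact form on $X$. So by Lemma \ref{lem:linear} there is an $\alpha\in\Omega^1(X)$ with $d\alpha$ positive at $p$, and hence on an open neighbourhood $U$ of $p$. By condition iii), we may assume that $U$ contains no other critical point of the fiber through $p$.

Choose a function $\chi\geq0$ that is supported in $U$ and equals $1$ near $p$. The compact set $f(\Delta\cap\supp d\chi)$ does not contain $f(p)$. Choose a function $\varphi\geq0$ on $Y$ that vanishes on this set and equals $1$ at $f(p)$, and put $g=(\varphi\circ f)\chi$. For every $x\in\Delta$ we have
\[
dg|_{K_x}=\varphi(f(x))\,d\chi|_{K_x}=0,
\qquad\text{and so}\qquad
d(g\alpha)|_{K_x}=g(x)\,d\alpha|_{K_x}.
\]
Thus $d(g\alpha)$ is non-negative at every point of $\Delta$. It is positive at $p$, and hence near $p$. As $\Delta$ is compact, a finite sum of such forms is positive on all of $\Delta$.
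\end{proof}

\subsection{The regular points}
We use the standard formula for the Thom form of an oriented plane bundle \cite[\S6]{BT}.

\begin{lem}
\label{lem:thom}
For each section $s$ there is a closed two-form $\theta_s$ on $X$ that is supported in $R$ and non-negative everywhere, and that for each $y\in Y$ is positive at some point of the connected component of $F_y\cap R$ containing $s(y)$.
\end{lem}

\begin{proof}
Fix a Riemannian metric on $X$, and let $r$ be the norm on the oriented plane bundle $\nu=s^*K$ over $Y$. The exponential maps of the surfaces $F_y\cap R$ at the points $s(y)$ form a smooth map from a neighbourhood of the zero section of $\nu$ to $R$. Along the zero section this map equals $s$ and has invertible differential. So for small $\delta>0$ it identifies $\{r<2\delta\}$ with an open subset of $R$. It takes the disk over $y$ into $F_y$ and preserves its orientation.

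Let $\psi$ be a connection form on the unit circle bundle of $\nu$, pulled back to the complement of the zero section. On each fiber it is the angular form $d\vartheta$, and $d\psi$ is the pullback of a two-form on $Y$. Let $h$ be a non-decreasing function that equals $-1$ near $0$ and vanishes on $[\delta,\infty)$, and set
\[
\theta_s=\tfrac1{2\pi}\,d\big(h(r)\psi\big).
\]
Near the zero section this equals $-d\psi/2\pi$, so it extends smoothly across it. Extending by zero gives a closed form on $X$. On each disk it restricts to $h'(r)\,dr\wedge d\vartheta/2\pi$, which is non-negative and somewhere positive.
\end{proof}

\begin{prop}
\label{prop:average}
For each compact set $C\subset R$ there is a closed two-form $\tau$ on $X$ that is non-negative everywhere and positive on $C$.
\end{prop}

\begin{proof}
Put $\theta=\sum_{s\in S}\theta_s$, and let $V\subset R$ be the open set where $\theta$ is positive. By \eqref{eq:sections} and Lemma \ref{lem:thom}, $V$ meets every connected component of every $F_y\cap R$.

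Let $G$ be the group of diffeomorphisms of $X$ generated by the flows of vector fields that have compact support in $R$ and are tangent to $K$. Each $\phi\in G$ preserves $f$, the set $R$ and the fiber orientation. Hence $\phi^*\theta$ is closed, supported in $R$, non-negative everywhere, and positive on $\phi^{-1}(V)$.

The vector fields in question span $K$ at each point of $R$, so the orbits of $G$ in the surface $F_y\cap R$ are open in it. They are therefore its connected components, and each of them meets $V$. This says that the open sets $\phi^{-1}(V)$ cover $R$. Choose $\phi_1,\dots,\phi_N\in G$, with $N\geq1$, such that the sets $\phi_j^{-1}(V)$ cover $C$, and take
\[
\tau=\frac1N\sum_{j=1}^N\phi_j^*\theta.\qedhere
\]
\end{proof}

\subsection{Adding the two forms}
It remains to choose two small constants.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta$ from Proposition \ref{prop:exact}. The set $C$ where $\beta$ is not positive is compact and lies in $R$. Take $\tau$ from Proposition \ref{prop:average} for this $C$. On $\Lambda_0$ we have $\wh\tau\geq0$. The zeros of $\wh\tau$ on $\Lambda_0$ lie over $X\setminus C$, so $\wh\beta>0$ at these zeros. By Lemma \ref{lem:dominate} there is an $\varepsilon>0$ such that the closed form
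\[
\eta=\tau+\varepsilon\beta
\]
satisfies $\wh\eta>0$ on $\Lambda_0$.

Since the $J_i$ are $(\omega_Y,f)$-tame, the function $\wh{f^*\omega_Y}$ is non-negative on $\Lambda$ and vanishes only on $\Lambda_0$. By Lemma \ref{lem:dominate} again, the closed $b$-form $\omega_t=f^*\omega_Y+t\eta$ satisfies $\wh{\omega_t}>0$ on $\Lambda$ for all small $t>0$. In other words, $\omega_t$ tames $J_i$ over $A_i$ for every $i$. The $A_i$ cover $X$, so $\omega_t$ is nondegenerate, and Lemma \ref{lem:inverse} gives the log-symplectic structure.
\end{proof}

\begin{rem}
The additional information in the proof of \cite{CK} is retained. The form $\omega_t$ induces the given $b$-orientation and is an area form on the regular part of each fiber. Since $\beta$ is exact and each $\phi_j$ is isotopic to the identity, $[\eta]=\sum_{s\in S}[\theta_s]$. This is the sum of the Poincar\'e duals of the cooriented sections, which is the class prescribed in \cite{CK}.
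\end{rem}

\begin{thebibliography}{99}

\bibitem{BT}
R.~Bott and L.~W. Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics, vol.~82, Springer, New York, 1982.

\bibitem{Calabi}
E.~Calabi, \emph{An intrinsic characterization of harmonic one-forms}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, Tokyo, 1969, pp.~101--117.

\bibitem{Calegari}
D.~Calegari, \emph{Foliations and the geometry of 3-manifolds}, Oxford Mathematical Monographs, Oxford University Press, Oxford, 2007.

\bibitem{Cavalcanti}
G.~R. Cavalcanti, \emph{Examples and counter-examples of log-symplectic manifolds}, arXiv:1303.6420.

\bibitem{CK}
G.~R. Cavalcanti and R.~L. Klaasse, \emph{Fibrations and log-symplectic structures}, arXiv:1606.00156. Numbering refers to the version of June 2016.

\bibitem{CK2}
G.~R. Cavalcanti and R.~L. Klaasse, \emph{Fibrations and stable generalized complex structures}, arXiv:1703.03798.

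\bibitem{Gompf}
R.~E. Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. \textbf{2} (2004), no.~2, 177--206. arXiv:math/0210103.

\bibitem{GS}
R.~E. Gompf and A.~I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol.~20, American Mathematical Society, Providence, RI, 1999.

\bibitem{GMP}
V.~Guillemin, E.~Miranda, and A.~R. Pires, \emph{Symplectic and Poisson geometry on $b$-manifolds}, Adv. Math. \textbf{264} (2014), 864--896.

\bibitem{Klaasse}
R.~L. Klaasse, \emph{Geometric structures and Lie algebroids}, Ph.D. thesis, Utrecht University, 2017. arXiv:1712.09560.

\bibitem{Sullivan}
D.~Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem{Thurston}
W.~P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), no.~2, 467--468.

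\end{thebibliography}

\end{document}
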